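# Canonical genus and regular ideal octahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brittenham showed that the hyperbolic knots of bounded canonical genus all come from finitely many hyperbolic links, by $1/n$ surgeries on unknotted components. We give a short proof in which the link complements are glued explicitly from regular ideal octahedra. It needs no hyperbolization theorem, and it applies to every nontrivial knot, hyperbolic or not.

## §0. Introduction

Seifert's algorithm [Se] turns a diagram of a knot $K$ into an orientable surface bounded by $K$. One smooths the crossings according to an orientation of $K$, spans the resulting *Seifert circles* by disks, and restores each crossing as a half-twisted band. The genus of this surface is the *genus of the diagram*. The least genus of a diagram of $K$ is the *canonical genus* $g_c(K)$.

Brittenham [Br] discovered that the hyperbolic knots with $g_c\le g$ are obtained by surgery on finitely many hyperbolic links. His links are made by placing a loop around each row of crossings in a diagram, and most of the work lies in making them hyperbolic. The diagram is made alternating and prime, its rows are shortened, and the $(2,n)$ torus knots are avoided. Then the theorems of Menasco [Me] and Adams [Ad2] apply; both rest on Thurston's hyperbolization theorem. Stoimenow found the underlying finiteness for diagrams independently [St1], and refined the volume estimates in [St2, §12]. One can also prove such links hyperbolic with the circle packing theorem [Pu], but the diagram must still be prime and the added loops must not be parallel.

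We avoid all of these steps by adding one more loop for each region of the diagram. The complement then falls apart into octahedra, whatever the diagram was.

**Theorem.** *For every $g$ there are finitely many hyperbolic links $L_1,\dots,L_k\subset S^3$ such that every nontrivial knot $K$ with $g_c(K)\le g$, and in particular every hyperbolic one, is obtained from some $L_j$ by $1/n_i$ Dehn surgeries on unknotted components. The complement of each $L_j$ is glued from at most $24g-12$ regular ideal octahedra.*

As in [Br], the $n_i$ are integers, and $n_i=0$ means that the component is erased. We show in §4 that zero can be avoided, and that the surgered components can be taken to form an unlink.

Let $V_0=1.0149\ldots$ and $V_8=3.6638\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. The theorem also yields the bound $120gV_0$ of [Br], with room to spare.

**Corollary.** *A hyperbolic knot $K$ of canonical genus $g$ satisfies*
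$$\operatorname{vol}(S^3\setminus K)<(24g-12)V_8<87\,gV_0 .$$

Several ingredients are borrowed. The Euler characteristic count in §1 and the loops around rows of crossings are Brittenham's; for the number $6g-3$ see also [STV]. Drilling a circle over each region to obtain octahedra is an idea from the shadow constructions of Costantino and D. Thurston [CT], which use two octahedra per crossing; see also [Ya]. Van der Veen [Ve] and Kumar [Ku] showed in related ways that every link is a sublink of an octahedral link in $S^3$. Cutting along the projection surface and the twice-punctured disks follows Agol and D. Thurston [La, Appendix], and the treatment of half twists is due to Adams [Ad1]. What we add is a way of combining these ideas that costs four octahedra for a whole row of crossings. None of the results just listed is assumed below.

## §1. Outline and a preliminary count

A *twist box* in a diagram is a rectangle in which the diagram is a two-strand braid running from bottom to top. We first gather the crossings of $K$ into at most $6g-3$ twist boxes. In §2 we use the boxes to triangulate the projection sphere and to build a link in $S^3$. In §3 we see that two ideal octahedra lie over each triangle.

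Let $K$ be a nontrivial knot with $g_c(K)\le g$. Among its diagrams of genus at most $g$, choose one, $D\subset S^2$, with the fewest crossings, and let $h\le g$ be its genus. Let $\Gamma$ be the graph with a vertex for each Seifert circle and an edge for each crossing. The Seifert surface retracts to $\Gamma$, so $\Gamma$ is connected and $\chi(\Gamma)=1-2h$.

No Seifert circle has exactly one crossing attached on a given side. Otherwise a parallel loop on that side would meet $D$ only at that crossing. Turning over the part of $D$ inside the loop would remove the crossing and merge two Seifert circles, leaving the genus unchanged.

Thus every vertex of $\Gamma$ has valence at least two, and a circle of valence two has both of its crossings on the same side. Since $D$ is connected, the other side of such a circle is an empty bigon.

As $\chi(\Gamma)$ is odd, $\Gamma$ is not a cycle. Erasing its vertices of valence two therefore leaves a graph with $t\ge1$ edges and $v$ vertices, all of valence at least three. Then $3v\le 2t$, so
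$$2g-1\ \ge\ 2h-1\ =\ t-v\ \ge\ t/3 .$$
Each of the $t$ edges is a single crossing, or a row of crossings joined end to end by bigons. A thin neighborhood of it is a twist box. Hence *the crossings of $D$ lie in $t$ disjoint twist boxes, where $1\le t\le 6g-3$.*

## §2. Building and counting the links

Shrinking the boxes to points turns $D$ into a connected 4-valent graph in $S^2$. Its dual graph cuts $S^2$ into $t$ quadrilaterals, each containing one box. Call the dual edges *thin*. In each quadrilateral, draw the diagonal that crosses the box from left to right, and call it *thick*. This gives a triangulation $\tau$ of $S^2$ with $2t$ triangles, each having one thick side and two thin sides. (Vertices or sides of a triangle may be identified with each other; this does no harm.) Let $P$ be the set of vertices.

Replace the contents of every box by two parallel strands. The result is a union $J_0$ of disjoint simple closed curves in $S^2$. It meets each triangle in two arcs, one from each thin side to the thick side.

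We now place this picture in $S^3=\mathbb R^3\cup\{\infty\}$. Let $A$ be a line together with $\infty$, and let $H$ be an open half-plane bounded by that line. Pick $q\in P$ and identify $S^2\setminus\{q\}$ with $H$, so that $D$, drawn on $H$, is a picture of $K$ rather than its mirror image. Rotating $H$ about $A$ through the angle $\theta$ identifies $S^3\setminus A$ with $H\times S^1$. Every other vertex $p\in P$ sweeps out a round circle. Let $F$ be the union of $A$ and these circles, so that
$$S^3\setminus F=(S^2\setminus P)\times S^1 .$$
We regard $J_0$ as lying in the level $\theta=0$.

Let $e_i$ be the thick edge crossing the $i$-th box. In the annulus $e_i\times S^1$, choose a small disk $\Delta_i$ that is symmetric under $\theta\mapsto-\theta$ and meets the level $\theta=0$ in a diameter through the two points of $J_0\cap e_i$. Put $C_i=\partial\Delta_i$ and $C=\bigcup C_i$.

Let $\sigma$ denote a left-handed half twist. Write the braid in the $i$-th box of $D$ as $\sigma^{2n_i+\varepsilon_i}$, with $\varepsilon_i\in\{0,1\}$. Form $J$ from $J_0$ by inserting $\sigma$ just beside $\Delta_i$ whenever $\varepsilon_i=1$. Our link is
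$$L=J\cup C\cup F .$$

The components of $C\cup F$ are unknotted. Surgery with coefficient $1/n$ on the boundary of a disk returns $S^3$, and puts $n$ left-handed full twists into the strands passing through the disk [Ro, §9H]. The disks $\Delta_i$ are disjoint. So $1/0$ surgery on each component of $F$, together with $1/n_i$ surgery on each $C_i$, turns $J$ into $K$.

The link $L$ is determined by the combinatorial type of $\tau$ in the oriented sphere, the set of thick edges, the vertex $q$, and the parities $\varepsilon_i$. Since $\tau$ has at most $12g-6$ triangles, *only finitely many links $L$ arise for a given $g$.*

## §3. Cutting the complement into octahedra

It remains to show that $L$ is hyperbolic. We begin with the link $L_0=J_0\cup C\cup F$, which has no half twists.

Cut its complement along the two levels $\theta=0,\pi$, and along the annuli $e\times S^1$ for all edges $e$ of $\tau$. Over each triangle $T$ this leaves two pieces, which are mirror images of each other. One of them is the prism $T\times[0,\pi]$ with six disjoint arcs removed from its boundary (Figure 1). These arcs are:

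- the three vertical edges $a,b,c$, named so that the thick wall lies between $a$ and $b$;
- the two arcs $x,y$ of $J_0$ in the floor, where $x$ starts on the wall between $a$ and $c$, and $y$ on the wall between $b$ and $c$;
- the half $z$ of a circle $C_i$, which arches over the ends of $x$ and $y$ in the thick wall.

```
          c
         / \
        /   \                  a                     b
       /     \                 +---------------------+
      +       +                |          z          |
     /|       |\               |    +-----------+    |
    / |x     y| \              |    |           |    |
   /  |       |  \             |    |           |    |
  +-+-+-------+-+-+            +----+---+---+---+----+
  a z           z b                     x   y

      the floor                    the thick wall
```
*Figure 1*

Shrink each of the six arcs to an ideal vertex. The faces of the piece become eight ideal triangles:

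| part of the prism | faces |
|---|---|
| roof | $abc$ |
| floor | $axz,\ byz,\ cxy$ |
| thin walls | $acx,\ bcy$ |
| thick wall | $abz,\ xyz$ |

These are exactly the triples that take one letter from each of the pairs $\{a,y\}$, $\{b,x\}$, $\{c,z\}$. So the piece is an ideal octahedron.

Thus $S^3\setminus L_0$ consists of $4t$ ideal octahedra, glued face to face. Every edge lies where one of the levels crosses one of the annuli, so exactly four dihedral corners meet along it.

The same holds for $L$. A half twist beside $\Delta_i$ can be confined to a thin lens between $\Delta_i$ and a pushed-off copy of it with the same boundary $C_i$. With $C_i$ removed, the lens is the product of an open disk and an interval. Turning its slices through angles running from $0$ to $\pi$ straightens the two strands. Hence $S^3\setminus L$ is obtained from $S^3\setminus L_0$ by cutting along each $\Delta_i$ with $\varepsilon_i=1$ and regluing by a rotation through $\pi$.

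The punctured disk $\Delta_i$ is the union of two faces $xyz$, and the rotation exchanges them. So the new gluing is again face to face. Each edge in $\Delta_i$ still meets two corners on each side of the disk, and so four in all.

Now make every piece a regular ideal octahedron. Realize each face identification by the isometry of ideal triangles that matches the vertices in the same way. At the six vertices of the octahedron choose small disjoint horoballs that are permuted by its symmetry group, and use the same choice in every piece. They cut three equal corners from each face, so every identification matches them up.

It follows that the identifications around an edge compose with no translation along that edge. The four dihedral angles there are right angles, and add up to $2\pi$. The metric is therefore hyperbolic along the edges too. The horoball corners fit together into cusps, whose cross-sections are closed Euclidean surfaces tiled by squares, and what remains of the manifold is compact. So the metric is complete.

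Thus *$L$ is hyperbolic, and its complement is glued from $4t\le 24g-12$ regular ideal octahedra.* Together with §2, this proves the theorem. ∎

## §4. The volume bound, and a variation

Thurston's volume inequality [Th, Theorem 6.5.6] says that if a complete hyperbolic 3-manifold is obtained by Dehn filling one or more cusps of a complete finite-volume hyperbolic 3-manifold, then its volume is strictly smaller. For a hyperbolic knot $K$ of canonical genus $g$, this gives
$$\operatorname{vol}(S^3\setminus K)<\operatorname{vol}(S^3\setminus L)=4tV_8\le(24g-12)V_8 .$$
Since $24V_8<87V_0$, the corollary follows. ∎

The constant is not the best known. Combining §1 with the bound $10V_0(t-1)$ of Agol and D. Thurston [La, Appendix] gives a smaller one.

In the construction of [Br] the surgered components form an unlink, whereas our axis $A$ links the other circles of $F$. The theorem does not ask for an unlink, but one more half twist provides it.

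Take a thin edge $e$ at $q$. Its other end $p$ differs from $q$, because the regions of a 4-valent graph can be checkerboard colored. Arrange that $e$ is a segment in $H$ perpendicular to $A$. It sweeps out a disk bounded by $p\times S^1$, pierced once by $J$ and once by $A$, and made of two thin walls. Insert a half twist between $J$ and $A$ beside this disk. Exactly as for $\Delta_i$, this reglues the disk by a rotation exchanging its two faces. The new complement is therefore again hyperbolic and glued from $4t$ regular ideal octahedra.

The half twist joins $J$ to $A$ by a half-twisted band, producing a knot $J'$. Now $A$ bounds the half-plane $\theta=\pi$, whose interior misses $J$, the band and the disks $\Delta_i$. So $J'\cup C$ is isotopic to $J\cup C$, and the same surgeries on the remaining components give $K$. Those components form an unlink, since the circles of $F\setminus A$ are coaxial round circles and the $C_i$ bound disjoint disks that miss them.

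Finally, a full twist along a disk bounded by one component of this unlink, and missing the others, changes that component's coefficient from $1/0$ to $\pm1$. It changes neither the other coefficients nor the link complement. Adding the finitely many links obtained by twisting once along some of the components, we may therefore also require every $n_i$ to be nonzero.
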